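# Learning Lévy graphical models from discrete observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy graphical model encodes conditional independence between entire sample paths, while data consist of increments, which need not satisfy the same relations. Existing methods bridge this gap by assuming self-similarity. We treat structure learning for arbitrary Lévy processes. We show that conditional independence of paths is equivalent to the vanishing of a Schur complement of a kernel computed from the law of one increment. This gives consistent estimators of conditional dependence at low and high frequency, with no assumption on the characteristic triplet. Every identifiable tree can be recovered. A general family of graphs can be learned if and only if it contains no two nested graphs with the same connected components. For graphs of bounded degree, we determine the necessary observation time up to constants in the exponents. It is logarithmic in the dimension, and it changes from polynomial to exponential in the inverse edge strength at a critical sampling rate. At high frequency, the consistency results extend to ergodic Itô semimartingales.

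## 1. Introduction

Let $\mathbf X=(X(t))_{t\ge0}$ be a Lévy process in $\mathbb R^d$, with components indexed by $V=\{1,\dots,d\}$ and $\mathbb E e^{\mathrm i\langle u,X(t)\rangle}=e^{t\psi(u)}$. Engelke, Ivanovs and Thøstesen (2024) introduced graphical models for such processes through the relation
$$\mathbf X_A\perp\!\!\!\perp\mathbf X_B\mid\mathbf X_C \tag{1}$$
between sample paths. They characterized it in terms of the Brownian covariance and the Lévy measure.

In practice one observes $X(\Delta),X(2\Delta),\dots,X(n\Delta)$. The jumps are then hidden, and (1) does not pass to the increments. The available results on graph recovery therefore concern processes with stable margins and a homogeneous Lévy copula. For these, a large increment looks like a single jump. This excludes tempered stable and variance gamma models, and any model that combines jumps with a Brownian part. Engelke et al. (2024) list the removal of stability and the treatment of general graphs as open directions.

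We start from the kernel
$$K(u,v)=\psi(u-v)-\psi(u)-\psi(-v), \tag{2}$$
which can be estimated at any sampling frequency. It turns out to play the role that the covariance matrix plays for Brownian motion. Let $r(u\mid S)$ be the Schur complement of $K$ at $u$ with respect to all frequencies supported in $S\subseteq V$. For every Lévy process,
$$\mathbb E\big|e^{\mathrm i\langle u,X(t)\rangle}-\mathbb E[e^{\mathrm i\langle u,X(t)\rangle}\mid\mathbf X_S]\big|^2=1-e^{-t\,r(u\mid S)}. \tag{3}$$
The left side involves nonlinear prediction from a continuously observed path. The right side involves only linear algebra and the law of one increment.

Write $T=n\Delta$ for the time horizon. We use (3) to prove four results.

1. For every Lévy process, and whenever $\Delta\le1$ and $T\to\infty$, we consistently estimate weights that vanish exactly when conditional independence holds. If the process is a graphical model on a unique tree, a minimum spanning tree recovers it (Theorems 4.2 and 4.3).

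2. A family of graphs can be learned without assumptions on the triplet if and only if it has no members $G\subsetneq G'$ with the same connected components (Theorem 4.4). Under a qualitative smoothness condition, a single estimator learns all graphs (Corollary 5.3).

3. For bounded degree, edge strength $\kappa$, smoothness $s$ and activity index $\beta$, the shortest horizon $T^*$ that allows recovery satisfies
$$\log\frac{T^*}{\log d}\asymp\log\frac1\kappa+\Delta\,\kappa^{-\beta/s} \tag{4}$$
uniformly in $d$ and $\Delta$ (Theorem 5.1).

4. If $\Delta\to0$, independence of the increments can be dropped. The first result then holds for the tangent Lévy processes of an ergodic Itô semimartingale, with no mixing rate (Theorem 6.1).

Section 1.1 discusses earlier work and Section 2 fixes notation. Section 3 contains the characterization of (1). Sections 4 and 5 treat structure learning in fixed and in high dimension, and Section 6 treats dependent increments. All proofs are in the appendix.

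### 1.1. Related work on dependence and structure learning

Conditional independence for Lévy measures was defined by Engelke, Ivanovs and Strokorb (2022). Bai and Routh (2026) relate it to general Poisson point processes. The tree estimator of Engelke et al. (2024) builds on Engelke and Volgushev (2022). The closest work on general graphs is Brück, Engelke and Volgushev (2026), who prove consistency for Ising–Hüsler–Reiss processes. This is a parametric family with stable margins and no Brownian part. Our assumptions are much weaker, but unlike methods based on self-similarity we need $T\to\infty$. This cannot be avoided in general.

Several of our tools are classical.

- The kernel (2) is the codifference (Samorodnitsky and Taqqu, 1994; Rosiński and Żak, 1997).
- Formula (3) rests on the second quantization of projections. See Nelson (1973) for the Gaussian case and Surgailis (1984) for the Poisson case.
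- For directly observed random vectors, prediction errors were used to detect conditional independence by Fukumizu, Bach and Jordan (2004) and Azadkia and Chatterjee (2021).
- Neumann and Reiß (2009) and Kappus and Reiß (2010) estimate Lévy triplets through the empirical characteristic function. The exponential term in (4) has the same origin as in deconvolution (Fan, 1991).
- Our one-sided confidence bounds follow the principle of Donoho (1988).

On the negative side, Shah and Peters (2020) show that conditional independence admits no useful test with uniform level. Boeken, Skapinakis, Genin and Mooij (2026) rule out consistent tests based on measurements of finite precision. Our impossibility result concerns pointwise consistency of arbitrary estimators. It combines fine-scale randomization, as in the former paper, with a category argument in the spirit of Dembo and Peres (1994).

## 2. Preliminaries

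We write $\mathbb R^S$ and $\mathbb C^S$ for the vectors that vanish outside $S\subseteq V$, and $e_i$ for the unit vectors. The sup norm is $|\cdot|$ and the Euclidean norm is $|\cdot|_2$.

### 2.1. Lévy processes and their graphs

The process $\mathbf X$ has an arbitrary characteristic triplet $(\gamma,\Sigma,\Lambda)$, so that
$$\psi(u)=\mathrm i\langle u,\gamma\rangle-\tfrac12u^\top\Sigma u+\int\big(e^{\mathrm i\langle u,x\rangle}-1-\mathrm i\langle u,x\rangle1_{\{|x|\le1\}}\big)\,\Lambda(\mathrm dx).$$
The Lévy measure of $\mathbf X_S$, a measure on $\mathbb R^S\setminus\{0\}$, is denoted by $\Lambda_S$.

**Definition 2.1.** The process $\mathbf X$ is a *Lévy graphical model* on an undirected graph $G=(V,E)$ if (1) holds whenever $C$ separates $A$ from $B$ in $G$. It *has graph* $G$ if, in addition, $\mathbf X_i\perp\!\!\!\perp\mathbf X_j\mid\mathbf X_{V\setminus\{i,j\}}$ fails for every $(i,j)\in E$.

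The first notion is that of Engelke et al. (2024), stated at the level of paths so that it applies to every triplet. A process has at most one graph. We write $N(i)$ for the set of neighbors of $i$ in it.

### 2.2. The codifference kernel

Let $\mathcal H$ be the Hilbert space of pairs $(a,g)\in\mathbb C^d\times L^2(\Lambda)$, modulo null vectors, with inner product
$$\langle(a,g),(a',g')\rangle_{\mathcal H}=a^\top\Sigma\,\overline{a'}+\int g\,\overline{g'}\,\mathrm d\Lambda .$$
Put $\xi(u)=(\mathrm iu,\;e^{\mathrm i\langle u,\cdot\rangle}-1)$. The Lévy–Khintchine formula gives
$$\langle\xi(u),\xi(v)\rangle_{\mathcal H}=K(u,v),\qquad\|\xi(u)\|^2=-2\operatorname{Re}\psi(u).$$
In particular, $\xi$ is continuous. Let $\mathcal H_S$ be the closed span of $\{\xi(w):w\in\mathbb R^S\}$, and let $P_S$ be the orthogonal projection onto it.

**Lemma 2.2.** The space $\mathcal H_S$ consists of the pairs $(a,g(x_S))$ with $a\in\mathbb C^S$, $g\in L^2(\Lambda_S)$ and $g(0)=0$.

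Thus $P_S$ acts by linear regression on the first component. On the second, it takes the conditional mean under $\Lambda$ given $x_S$ on $\{x_S\ne0\}$, and it gives zero on $\{x_S=0\}$.

## 3. Conditional independence and the law at a fixed time

Define $r(u\mid S)=\|\xi(u)-P_S\xi(u)\|^2$. Equivalently,
$$r(u\mid S)=\inf\sum_{a,b=0}^pz_a\overline{z_b}\,K(w_a,w_b),$$
where $w_0=u$, $z_0=1$, and the infimum is over $p\ge0$, $w_1,\dots,w_p\in\mathbb R^S$ and $z_1,\dots,z_p\in\mathbb C$. For Brownian motion, $r(e_i\mid S)$ is the usual conditional variance.

**Theorem 3.1.** Formula (3) holds for every Lévy process. Moreover, for disjoint $A,B,C\subseteq V$ the following are equivalent:

1. $\mathbf X_A\perp\!\!\!\perp\mathbf X_B\mid\mathbf X_C$;
2. $r(u\mid B\cup C)=r(u\mid C)$ for all $u\in\mathbb R^A$;
3. $K(u,v)=\langle P_C\xi(u),P_C\xi(v)\rangle_{\mathcal H}$ for all $u\in\mathbb R^A$ and $v\in\mathbb R^{B\cup C}$.

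The criterion does not require separating the Brownian part from the jumps, and it needs no explosiveness condition on $\Lambda$.

To obtain a single number, fix a sequence $(u_q)_{q\ge1}$ of nonzero reals that is dense in $\mathbb R$, with $u_1=1$ and $|u_q|\le q$. For $i\notin S$ define the *prediction error*
$$R(i\mid S)=\sum_{q\ge1}2^{-q}\big(1-e^{-r(u_qe_i\mid S)}\big). \tag{5}$$
By Theorem 3.1 and continuity of $\xi$, for $S\subseteq S'\subseteq V\setminus\{i\}$ we have
$$R(i\mid S)\ge R(i\mid S'),\quad\text{with equality if and only if}\quad\mathbf X_i\perp\!\!\!\perp\mathbf X_{S'\setminus S}\mid\mathbf X_S. \tag{6}$$
If $\mathbf X$ has a graph, its edges are therefore exactly the pairs with a positive value of
$$\omega_{ij}=R(i\mid V\setminus\{i,j\})-R(i\mid V\setminus\{i\}).$$

## 4. Structure learning

We observe the increments $Y_l=X(l\Delta)-X((l-1)\Delta)$ for $l=1,\dots,n$. The step $\Delta\in(0,1]$ may depend on $n$. Let $\widehat\varphi(w)=n^{-1}\sum_le^{\mathrm i\langle w,Y_l\rangle}$, which estimates $\varphi=e^{\Delta\psi}$.

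### 4.1. Estimation of the prediction errors

Fix $\delta\in(0,1/2]$, a node $i\notin S$ and a frequency $u=u_qe_i$. For a *level* $m$ with $q\le m\le n$, put
$$W_m(S)=\{w\in\mathbb R^S:mw\in\mathbb Z^d,\ |w|\le m\},\qquad F=\{u\}\cup W_m(S).$$

We assume no moments and no bound on the drift, so the branch of $\log\widehat\varphi$ needs care. We select it through second differences. For $v,v'\in F$, let $w_{ab}=(av-bv')/m^2$ for $0\le a,b\le m^2$, and set
$$\widehat K(v,v')=\frac1\Delta\sum_{a,b=0}^{m^2-1}\operatorname{Log}\frac{\widehat\varphi(w_{a+1,b+1})\,\widehat\varphi(w_{ab})}{\widehat\varphi(w_{a+1,b})\,\widehat\varphi(w_{a,b+1})},$$
where $\operatorname{Log}$ is the principal logarithm. With $x_m=11(|S|+1)\log(3md)+\log(1/\delta)$, define
$$\eta=\max_w\frac{4\sqrt{(1-|\widehat\varphi(w)|)\,x_m/n}+6x_m/n}{|\widehat\varphi(w)|},\qquad\rho=\frac{4|F|\,\eta}{\Delta}.$$
The maximum runs over all points $w_{ab}$ for all $v,v'\in F$.

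Call the level *admissible* if $\eta\le1/4$ and $|\widehat\varphi(v/m^2)|\ge2/3$ for all $v\in F$. For such a level compute the regularized Schur complement
$$\widehat r_m=\max\Big\{0,\ \inf_{z\in\mathbb C^F,\;z_u=1}\Big(\operatorname{Re}\sum_{v,v'\in F}z_v\overline{z_{v'}}\,\widehat K(v,v')+\rho|z|_2^2\Big)\Big\}.$$
Let $\widehat r(u\mid S)$ be the minimum of $\widehat r_m$ over admissible levels, or $\infty$ if there is none. Substitution in (5) gives $\widehat R(i\mid S)$, and hence $\widehat\omega_{ij}$.

Both the level and the regularization are chosen from the data. The estimator is an upper confidence bound, valid for every Lévy process and every sample size.

**Proposition 4.1.** With probability at least $1-\delta$, the following hold simultaneously for all $i,S,q,m$.

(a) If $m$ is admissible, then $|\widehat K-K|\le\rho/|F|$ on $F\times F$, and for all coefficients $c=(c_w)_{w\in W_m(S)}$,
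$$0\le\widehat r(u\mid S)-r(u\mid S)\le\Big\|P_S\xi(u)-\sum_wc_w\xi(w)\Big\|^2+2\rho\,(1+|c|_2^2).$$

(b) Let $h(t)=\sup\{-\operatorname{Re}\psi(w):w\in\mathbb R^{S\cup\{i\}},\ |w|\le t\}$. Suppose that
$$h(1/m)\le\frac14\quad\text{and}\quad b:=e^{\Delta h(2m)}\sqrt{\frac{(1+h(2m))\,x_m}{T}}\le\frac1{80}.$$
Then $m$ is admissible and $\rho\le80|F|\,b$.

In asymptotic statements we take $\delta=\min(1/2,T^{-2})$.

**Theorem 4.2.** Let $\mathbf X$ be any Lévy process and suppose that $T\to\infty$. Then $\widehat R(i\mid S)\to R(i\mid S)$ in probability for all $i\notin S$. If $\Delta$ is fixed, the convergence is almost sure.

A growing horizon is necessary. On a bounded interval, two compound Poisson processes with different graphs both have positive probability of not jumping at all.

### 4.2. Trees

For trees, bivariate margins suffice. Since $R(i\mid j)$ is not symmetric, we compare pairs within triples, as is done with mutual information by Margolin et al. (2006). For $d\ge3$ put
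$$v_{ik}=\max_{j\ne i,k}\ \min\big\{R(i\mid k)-R(i\mid j),\ R(k\mid i)-R(k\mid j)\big\},$$
and define $\widehat v_{ik}$ in the same way from $\widehat R$.

**Theorem 4.3.** Suppose that $\mathbf X$ is a Lévy graphical model on exactly one tree $G=(V,E)$. Then $v_{ik}<0$ if and only if $(i,k)\in E$. If $T\to\infty$, the minimum spanning tree with weights $\widehat v_{ik}$ equals $G$ with probability tending to one.

The only assumption is that the tree is identifiable. The Lévy measure may be singular, it may charge coordinate subspaces, and a Brownian part may be present.

### 4.3. General graphs

Fix a sampling scheme with $T\to\infty$. We call a family $\mathcal G$ of graphs on $V$ *learnable* if there are estimators $\widehat G_n$ such that $\mathbb P(\widehat G_n=G)\to1$ for every $G\in\mathcal G$ and every Lévy process with graph $G$.

**Theorem 4.4.** The family $\mathcal G$ is learnable if and only if it contains no pair $G\subsetneq G'$ with the same connected components. If it contains such a pair, no consistent estimator exists even when the whole path on $[0,T]$ is observed.

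For example, the family of all forests is learnable, and so is the family of all graphs with a given number of edges. The family of all graphs on $d\ge3$ nodes is not. By Theorem 4.2, the weights $\widehat\omega_{ij}$ eventually rank every edge above every non-edge. What is impossible in general is to decide where to cut this ranking.

## 5. Sample complexity in high dimensions

Fix $k\ge2$, $s>0$, $\beta\in(0,2]$ and $L\ge1$. Let $\mathcal C_d(\kappa)$ be the class of $d$-dimensional Lévy processes that have a graph of maximal degree at most $k$ and satisfy the following conditions.

**[B1]** If $w$ has at most $k+1$ nonzero entries, then $-\operatorname{Re}\psi(w)\le L(1+|w|^\beta)$. If also $|w|\le1/L$, then $-\operatorname{Re}\psi(w)\le1/4$.

**[B2]** For all $i\in V$, $u\in\mathbb R$ and $m\ge1$ there are coefficients $(c_w)_{w\in W_m(N(i))}$ with
$$\Big\|P_{N(i)}\xi(ue_i)-\sum_wc_w\xi(w)\Big\|\le L(1+|u|)^Lm^{-s},\qquad|c|_2\le L(1+|u|)^Lm^L.$$

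**[B3]** $\omega_{ij}\ge\kappa^2$ for all $i\in V$ and $j\in N(i)$.

Every Lévy process satisfies [B1] with $\beta=2$ and some $L$. Without a Brownian part, any $\beta$ above the Blumenthal–Getoor index works. Condition [B2] expresses smoothness of order $s$ through trigonometric approximation. It concerns only the regression of each node on its true neighbors. For all other conditioning sets, the one-sided bound in Proposition 4.1 is enough.

For a threshold $\tau>0$, let $\widehat N(i)$ be a set of smallest cardinality among the $S\subseteq V\setminus\{i\}$ with $|S|\le k$ and
$$\widehat R(i\mid S)<\min_{S'\subseteq V\setminus\{i\},\,|S'|\le k}\widehat R(i\mid S')+\tau. \tag{7}$$
Join $i$ to all nodes of $\widehat N(i)$. For fixed $k$, this takes a number of arithmetic operations polynomial in $n$ and $d$.

Let $T^*=T^*(d,\kappa,\Delta)$ be the smallest value of $n\Delta$ for which some estimator recovers the graph with probability at least $3/4$ throughout $\mathcal C_d(\kappa)$.

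**Theorem 5.1.** Let $L\ge L_0(k,s,\beta)$. There are $c,C>0$, depending only on $k,s,\beta,L$, such that for all $d\ge6$, $\kappa\le c$ and $\Delta\le1$,
$$c\,\kappa^{-1}e^{c\Delta\kappa^{-\beta/s}}\log d\ \le\ T^*\ \le\ \kappa^{-C}e^{C\Delta\kappa^{-\beta/s}}\log d.$$
Rule (7) with $\tau=\kappa^2/2$ attains the upper bound. It succeeds with probability at least $1-\delta$ whenever $T\ge\kappa^{-C}e^{C\Delta\kappa^{-\beta/s}}\log(d/\delta)$.

Thus the dimension may be exponential in the horizon at every sampling rate. The cost of detecting weak edges is polynomial in $1/\kappa$ if and only if $\Delta=O(\kappa^{\beta/s}\log(1/\kappa))$.

The next lemma gives a way to check [B2]. For $S=N(i)$, let $g_u(x_S)$ be the conditional mean of $e^{\mathrm iux_i}-1$ given $x_S$ under $\Lambda$. Put $D_\varepsilon=\{x_S:\varepsilon<|x_j|<1/\varepsilon\text{ for all }j\in S\}$.

**Lemma 5.2.** Suppose that there are $a\in(0,1]$ and $C$ such that, for every node $i$, every $u$ and every $\varepsilon\in(0,1)$,
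$$\int_{\{x_S\ne0,\ x_S\notin D_\varepsilon\}}(1\wedge|x_{S\cup\{i\}}|^2)\,\Lambda(\mathrm dx)\le C\varepsilon^a,\qquad\|g_u\|_{C^2(D_\varepsilon)}\le C(1+|u|)^C\varepsilon^{-1/a}.$$
Then [B2] holds for some $s$ and $L$.

These conditions place no restriction on $\Sigma$. They hold for the Ising–Hüsler–Reiss processes of Brück et al. (2026). There the ratios of standardized jump sizes are lognormal, which gives the first bound. Given the signs and the neighbors, $\log|x_i|$ is Gaussian with a mean that is affine in the $\log|x_j|$, which gives the second.

In fixed dimension, none of the parameters has to be known.

**Corollary 5.3.** Apply (7) with $k=d-1$ and $\tau=1/\log\log T$, and let $T\to\infty$. This estimator is consistent for every Lévy process that has a graph and satisfies [B2] for some $s$ and $L$.

## 6. Processes with dependent increments

Let $\mathbf X=(X(t))_{t\in\mathbb R}$ now be a càdlàg process with stationary ergodic increments and $X(0)=0$. Assume that for $t\ge0$ it is an Itô semimartingale in the filtration generated by its increments. Assume also that its differential characteristics $(\gamma_t,\Sigma_t,\Lambda_t)$ are a fixed measurable function of the past increments $(X(t-v)-X(t-v'))_{v,v'>0}$, and that
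$$\mathbb EB_0^2<\infty,\qquad B_t=|\gamma_t|+\operatorname{tr}\Sigma_t+\int(1\wedge|x|^2)\,\Lambda_t(\mathrm dx).$$

The *tangent process* at time $t$ is the Lévy process with triplet $(\gamma_t,\Sigma_t,\Lambda_t)$. Let $r_t(u\mid S)$ be its Schur complement and let $\bar r=\mathbb Er_0$. Define $\bar R$ by (5) with $\bar r$ in place of $r$. Then (6) holds for $\bar R$, with equality if and only if the tangent process at time $0$ almost surely satisfies the conditional independence.

**Theorem 6.1.** If $\Delta\to0$ and $T\to\infty$, there are estimators, not depending on the law of $\mathbf X$, that converge in probability to $\bar R(i\mid S)$ for all $i\notin S$. If there is exactly one tree on which the tangent process is almost surely a graphical model, the method of Theorem 4.3 applied to these estimators recovers it consistently.

**Example 6.2.** Suppose that $\mathrm dX_i=b_i(t)\,\mathrm dt+\sigma_i(t)\,\mathrm dZ_i$, where $\mathbf Z$ is a Lévy process and $b_i$ and $\sigma_i\ne0$ are unknown functions of the past increments of all components. Each tangent process is a coordinatewise rescaling of $\mathbf Z$ plus a drift. Under the assumptions above, the tree of $\mathbf Z$ can therefore be learned in the presence of volatility clustering and feedback.

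## 7. Conclusion

The codifference kernel makes conditional independence of Lévy paths accessible from increments. With it, trees can be learned under identifiability alone, and the only obstruction for general graphs is the one in Theorem 4.4.

Some questions remain. The constants in the exponents of Theorem 5.1 do not match, so the exact polynomial rate at high frequency is not determined. We have not treated bounded horizons, where some relation between the scales of the jumps must be assumed. The tuning constants were chosen for the proofs, and we have not studied the estimators numerically.

## Appendix A. Proofs and other technical details

### A.1. Proof of Lemma 2.2

The pairs described form a closed subspace that contains $\xi(w)$ for $w\in\mathbb R^S$. Let $(a,g)$ be such a pair, orthogonal to all these vectors. Then
$$\mathrm iw^\top\Sigma\bar a+\int(e^{\mathrm i\langle w,x\rangle}-1)\,\bar g\,\mathrm d\Lambda_S=0,\qquad w\in\mathbb R^S.$$
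A symmetric second difference with step $v\in\mathbb R^S$ gives
$$\int e^{\mathrm i\langle w,x\rangle}(1-\cos\langle v,x\rangle)\,\bar g\,\mathrm d\Lambda_S=0.$$
The function $(1-\cos\langle v,\cdot\rangle)\bar g$ is integrable by the Cauchy–Schwarz inequality, so it vanishes almost everywhere. Letting $v$ range over the rational vectors gives $g=0$. Then $w^\top\Sigma\bar a=0$ for all $w\in\mathbb R^S$, so $a$ is a null vector. ∎

### A.2. Proof of Theorem 3.1

Let $\mathbf W$ be the centered Brownian part of $\mathbf X$ and let $\widetilde N$ be its compensated jump measure. For a step function $f=(a,g):[0,\infty)\to\mathcal H$ with bounded support, consider the martingale
$$M^f_t=\int_0^ta(v)^\top\mathrm dW(v)+\int_0^t\!\!\int g(v,x)\,\widetilde N(\mathrm dv,\mathrm dx).$$
Let $\mathcal E(f)$ be the terminal value of its Doléans exponential.

The predictable covariation of $M^f$ and $\overline{M^{f'}}$ is $\int_0^t\langle f,f'\rangle_{\mathcal H}\,\mathrm dv$, which is deterministic. Hence the exponentials are square integrable, and integration by parts gives
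$$\mathbb E\big[\mathcal E(f)\overline{\mathcal E(f')}\big]=\exp\int_0^\infty\langle f,f'\rangle_{\mathcal H}\,\mathrm dt. \tag{8}$$
For a step function $u(\cdot)$ with values in $\mathbb R^d$ and bounded support, Itô's formula gives
$$\mathcal E(\xi\circ u)=\exp\Big(\mathrm i\int\langle u,\mathrm dX\rangle-\int\psi(u)\,\mathrm dt\Big). \tag{9}$$
By uniqueness of Fourier transforms, the variables (9) with $u(\cdot)\in\mathbb R^S$ are total in $L^2(\sigma(\mathbf X_S))$.

By Lemma 2.2, the martingale $M^{P_Sf}$ is built from $\mathbf W_S$ and the jumps of $\mathbf X_S$. So $\mathcal E(P_Sf)$ is almost surely a function of $\mathbf X_S$. By (8), it has the same inner products as $\mathcal E(f)$ with the total family above. Therefore
$$\mathbb E[\mathcal E(f)\mid\mathbf X_S]=\mathcal E(P_Sf). \tag{10}$$
Taking $f=1_{[0,t]}\xi(u)$ in (8)–(10), we obtain
$$\mathbb E\big|\mathbb E[e^{\mathrm i\langle u,X(t)\rangle}\mid\mathbf X_S]\big|^2=e^{-t\|\xi(u)\|^2+t\|P_S\xi(u)\|^2}=e^{-t\,r(u\mid S)}.$$
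This proves (3).

Statement 1 means that $\mathbb E[U\mid\mathbf X_{B\cup C}]=\mathbb E[U\mid\mathbf X_C]$ for all $U\in L^2(\sigma(\mathbf X_A))$. By (3), it implies statement 2. Statements 2 and 3 are each equivalent to
$$P_{B\cup C}\,\xi(u)=P_C\,\xi(u)\qquad\text{for all }u\in\mathbb R^A.$$
If this holds, then by (10) the two conditional expectations agree on a total family in $L^2(\sigma(\mathbf X_A))$. Statement 1 follows. ∎

### A.3. Proof of Proposition 4.1

*Concentration.* Put $y=x_m/n$. The variable $e^{\mathrm i\langle w,Y_1\rangle}$ has variance $1-|\varphi(w)|^2\le2(1-|\varphi(w)|)$. Bernstein's inequality, applied to its real and imaginary parts, shows that
$$D:=|\widehat\varphi(w)-\varphi(w)|\le2\sqrt{(1-|\varphi(w)|)\,y}+y \tag{11}$$
with probability at least $1-4e^{-x_m}$.

Fix $m$ and $p=|S|+1$. There are at most $md^p$ choices of $(i,S,q)$. Each involves at most $|F|^2(m^2+1)^2\le(3m^2)^{4p}$ points, so there are at most $(3md)^{9p}$ points in total. Hence (11) holds at all points used by the estimator, except with probability at most
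$$4\delta\sum_{m,p\ge1}(3md)^{-2p}\le\delta.$$
We work on this event. Inserting $1-|\varphi|\le1-|\widehat\varphi|+D$ in (11) and using $2\sqrt{Dy}\le D/2+2y$, we get
$$D\le4\sqrt{(1-|\widehat\varphi(w)|)\,y}+6y\le\eta\,|\widehat\varphi(w)|.$$

*Part (a).* At an admissible level, $\zeta=\operatorname{Log}(\widehat\varphi/\varphi)$ satisfies $|\zeta|\le4\eta/3\le1/3$ at all points $w_{ab}$. Also $|\varphi(v/m^2)|\ge\frac34\cdot\frac23=\frac12$, so $\Delta\|\xi(v/m^2)\|^2\le\log4$ for $v\in F$.

The mixed second difference of $\psi(w_{ab})$ in $(a,b)$ equals
$$m^{-4}v^\top\Sigma v'+\int e^{\mathrm i\langle w_{ab},x\rangle}\big(e^{\mathrm i\langle v,x\rangle/m^2}-1\big)\big(e^{-\mathrm i\langle v',x\rangle/m^2}-1\big)\,\Lambda(\mathrm dx).$$
Its modulus is at most $\|\xi(v/m^2)\|\,\|\xi(v'/m^2)\|$. The mixed second difference of $\Delta\psi+\zeta$ therefore has modulus at most $\log4+4/3<\pi$. So it equals the principal logarithm in the definition of $\widehat K$. The sum telescopes, and
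$$\Delta\,(\widehat K-K)(v,v')=\zeta(v-v')-\zeta(v)-\zeta(-v').$$
Thus $|\widehat K-K|\le4\eta/\Delta=\rho/|F|$.

It follows that the expression minimized in $\widehat r_m$ lies between $\|\sum_vz_v\xi(v)\|^2$ and $\|\sum_vz_v\xi(v)\|^2+2\rho|z|_2^2$. The lower bound gives $\widehat r_m\ge r(u\mid S)$ at every admissible level. The upper bound, with $z=(1,-c)$, and the Pythagorean theorem give the rest of (a).

*Part (b).* Write $h=h(2m)$ and $b_0=be^{-\Delta h}$. All points satisfy $|w_{ab}|\le2m$, so $|\varphi|\ge e^{-\Delta h}\ge1-\Delta h$ there. Since $y=\Delta x_m/T\le\Delta b_0$, (11) gives $D\le3\Delta b_0$. Hence
$$|\widehat\varphi|\ge\tfrac12e^{-\Delta h},\qquad1-|\widehat\varphi|\le\Delta(1+h).$$
The numerator in $\eta$ is then at most $10\Delta b_0$, and so $\eta\le20\Delta b\le1/4$. Finally, $|v/m^2|\le1/m$ for $v\in F$, which gives $|\widehat\varphi(v/m^2)|\ge e^{-1/4}-3/80>2/3$. ∎

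### A.4. Proof of Theorem 4.2

Fix $u=u_qe_i$ and $\varepsilon>0$. Since $\xi$ is continuous, $P_S\xi(u)$ is within $\varepsilon$ of a finite combination of vectors $\xi(w)$ with rational $w\in\mathbb R^S$. Choose $m\ge q$ such that $W_m(S)$ contains these frequencies and $h(1/m)\le1/4$.

For this fixed $m$ we have $b=O(\sqrt{\log T/T})$. On the event of Proposition 4.1, it follows that $0\le\widehat r(u\mid S)-r(u\mid S)\le2\varepsilon^2$ for large $n$. The exceptional probabilities are at most $T^{-2}$, which is summable when $\Delta$ is fixed. The $q$th term of (5) is bounded by $2^{-q}$, so the result follows. ∎

### A.5. Proof of Theorem 4.3

Let $(i,k)\notin E$, and let $j$ be an interior node of the path from $i$ to $k$. By (6), $R(i\mid j)=R(i\mid\{j,k\})\le R(i\mid k)$. In the same way $R(k\mid j)\le R(k\mid i)$. Hence $v_{ik}\ge0$.

Now let $(i,k)\in E$. Removing this edge leaves two components, and we call $U$ the one containing $k$. By symmetry, it suffices to show that $R(i\mid k)<R(i\mid j)$ for $j\in U\setminus\{k\}$. By (6), $R(i\mid k)=R(i\mid U)\le R(i\mid j)$, and equality would imply
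$$\mathbf X_i\perp\!\!\!\perp\mathbf X_{U\setminus\{j\}}\mid\mathbf X_j. \tag{12}$$

Suppose that (12) holds. Form a tree $G'$ by replacing the edge $(i,k)$ with $(i,j)$, and root it at $j$. List the nodes so that parents precede children and $U$ comes first. Given its parent in $G'$, each component process is independent of its other predecessors. For node $i$ this is (12), and for all other nodes it follows from separation in $G$.

For any random elements indexed by a directed acyclic graph, this ordered Markov property implies the directed global Markov property (Lauritzen, Dawid, Larsen and Leimer, 1990). For a rooted tree, that is the global Markov property on the undirected tree. So $\mathbf X$ is a graphical model on $G'\ne G$, a contradiction.

Thus the $d-1$ edges of $G$ have strictly smaller weights than all other pairs. By Theorem 4.2, the estimated weights have the same property with probability tending to one. ∎

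### A.6. Proof of Theorem 4.4

*Sufficiency.* Let $\mathbf X$ have graph $G\in\mathcal G$. Form a second graph by joining $i$ and $j$ when $\mathbf X_i$ and $\mathbf X_j$ are dependent. We claim that it has the same components as $G$.

Different components of $G$ are independent by the Markov property. Conversely, by Theorem 3.1 and Lemma 2.2, $\mathbf X_i$ and $\mathbf X_j$ are independent exactly when $\Sigma_{ij}=0$ and $\Lambda(x_i\ne0,x_j\ne0)=0$. If this holds for all $i\in A$ and $j\notin A$, then $\mathcal H_A\perp\mathcal H_{V\setminus A}$. So $\mathbf X_A$ and $\mathbf X_{V\setminus A}$ are independent, and no edge of $G$ leaves $A$. This proves the claim.

Declare $i$ and $j$ dependent if $|\widehat K(u_qe_i,w)|>\rho$ for some $q$, some admissible level $m$ with $S=\{j\}$, and some $w\in W_m(\{j\})$. On the event of Proposition 4.1, no independent pair is declared dependent. For a dependent pair, $K(u_qe_i,w)\ne0$ for some $q$ and some rational $w\in\mathbb R^{\{j\}}$. As in Section A.4, the pair is then detected for large $n$. So the components of $G$ are estimated consistently.

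Among the members of $\mathcal G$ with the estimated components, choose one that minimizes the sum of $|\widehat\omega_{ij}|$ over its non-edges. For $G$ this sum tends to zero. By hypothesis, every other member with the same components omits an edge of $G$, so its sum has a positive limit. The estimator is therefore consistent.

*Necessity.* Let $G=(V,E)\subsetneq G'=(V,E')$ have the same components. Suppose that $\widehat G_n$ is a consistent estimator based on the path on $[0,T]$.

For continuous functions $f=(f_{ij})_{(i,j)\in E}$ on $[1,2]^2$, let $\mathbb P_f$ be the law of the following compound Poisson process. Its Lévy measure lives on the cubes $[1,2]^U\times\{0\}^{V\setminus U}$, where $U$ runs over the components of $G$. On the cube of $U$ it has density
$$\lambda_f(x)=\exp\sum_{(i,j)\in E,\ i,j\in U}f_{ij}(x_i,x_j).$$
Each coordinate in $U$ reveals all jump times of that component. Conditional independence of paths given a nonempty subset of $U$ is therefore the same as conditional independence under the jump distribution. It follows that the process has graph $G$ whenever no $f_{ij}$ is of the form $a(x_i)+b(x_j)$.

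These $f$ form a nonempty open subset $\mathcal O$ of a Banach space under the sup norm. For each $n$, the map $f\mapsto\mathbb P_f(\widehat G_n=G)$ is continuous. By consistency, $\mathcal O$ is the union over $n_0$ of the relatively closed sets
$$\{f\in\mathcal O:\mathbb P_f(\widehat G_n=G)\ge2/3\text{ for all }n\ge n_0\}.$$
By Baire's theorem, one of these sets contains a ball $\mathcal B\subseteq\mathcal O$. Fix its index $n_0$ and let $f^*$ be the center of the ball.

We now imitate a process with graph $G'$ by a mixture over $\mathcal B$. For $N\ge1$, divide $[1,2]$ into $N$ equal intervals and shrink them to disjoint closed intervals of total length $1-2^{-N}$. A *random sign function* takes independent uniform values $\pm1$ on these intervals and is interpolated continuously within $[-1,1]$.

For each $(i,j)\in E'\setminus E$, choose a path $i=v_0,v_1,\dots,v_p=j$ in $G$. On the cube of its component, multiply $\lambda_{f^*}$ by
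$$\prod_{l=1}^p\big(1+\varepsilon\,\sigma_{l-1}(x_{v_{l-1}})\,\sigma_l(x_{v_l})\big). \tag{13}$$
Here $\sigma_0(x)=\sigma_p(x)=x-1$, and $\sigma_1,\dots,\sigma_{p-1}$ are random sign functions. All sign functions, for all paths, are independent. For small $\varepsilon>0$, not depending on $N$, the resulting random density $\lambda^N$ always equals $\lambda_f$ for some $f\in\mathcal B$.

If the coordinates of $x$ lie in the intervals, the mean of (13) is $1+\varepsilon^p(x_i-1)(x_j-1)$. Indeed, only the empty and the full product survive in its expansion. Let $\lambda'$ be $\lambda_{f^*}$ multiplied by these means, and let $\mathbb P'$ be the corresponding law. The logarithms of the new factors are not additive, so $\mathbb P'$ has graph $G'$.

Fix $n$. Under a Lévy density $\lambda$, a configuration of jumps $x^1,\dots,x^J$ on $[0,T]$ has likelihood
$$e^{-T\int\lambda}\prod_{a=1}^J\lambda(x^a).$$
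For almost every configuration and all large $N$, its nonzero coordinates lie in distinct intervals. In that case $\mathbb E\prod_a\lambda^N(x^a)=\prod_a\lambda'(x^a)$.

The densities $\lambda^N$ are uniformly bounded. The cases $J=1,2$ therefore show that $\int\lambda^N\to\int\lambda'$ in $L^2$. Hence the averaged likelihood converges almost everywhere to that of $\lambda'$. By Scheffé's lemma, the mixtures converge to $\mathbb P'$ in total variation on $[0,T]$.

Thus $\mathbb P'(\widehat G_n=G)\ge2/3$ for all $n\ge n_0$. This contradicts consistency under $\mathbb P'$. ∎

### A.7. Proof of Theorem 5.1 and Corollary 5.3

Constants depend only on $k,s,\beta,L$ and may change from line to line. Those in the lower bound do not depend on $L$.

*Upper bound.* Work on the event of Proposition 4.1 and put $R^*=R(i\mid N(i))=R(i\mid V\setminus\{i\})$. Every $S$ satisfies $\widehat R(i\mid S)\ge R^*$. If $S$ omits a neighbor $j$, then
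$$\widehat R(i\mid S)\ge R(i\mid V\setminus\{i,j\})\ge R^*+\kappa^2.$$
Suppose that
$$\widehat R(i\mid N(i))-R^*<\tau\le\kappa^2/2. \tag{14}$$
Then $N(i)$ satisfies (7), and every set that satisfies (7) contains $N(i)$. So $\widehat N(i)=N(i)$.

It remains to check (14). Let $m$ satisfy the conditions of Proposition 4.1(b) for $S=N(i)$. Apply part (a) and [B2] to the terms $q\le m$ of (5), and bound the other terms by $2^{-q}$. This gives
$$\widehat R(i\mid N(i))-R^*\le Cm^{-2s}+Cm^{2L+2k}\,b+2^{-m}. \tag{15}$$
Choose $m=\lceil C_1\kappa^{-1/s}\rceil\ge L$, with $C_1$ so large that the first and last terms sum to at most $\kappa^2/4$. By [B1], $h(1/m)\le1/4$ and
$$b\le\kappa^{-C}e^{C\Delta\kappa^{-\beta/s}}\sqrt{\log(d/\delta)/T}.$$
If the constant in the condition on $T$ is large enough, then $m\le n$, $b\le1/80$, and the middle term of (15) is below $\kappa^2/4$. This proves (14).

*Proof of Corollary 5.3.* Take $m=\lceil(\log T)^{1/4}\rceil$. Since $h(2m)=O(m^2)$, we have $b\le T^{-1/2+o(1)}$. The right side of (15) is then $O((\log T)^{-s/2})=o(\tau)$. Since $\tau\to0$, (14) holds for large $T$, with $\kappa^2$ the smallest edge weight.

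*Lower bound: construction.* Let $M=\lceil s\rceil$, and let $\nu$ be the probability measure with density proportional to $\sin^{2M}(x)e^{-x^2/2}$. For a large integer $\ell$ put $\varepsilon=\ell^{-s}$. For $\theta\in\{0,1\}$, let $\lambda_\theta$ be the measure on $\mathbb R^3$ with density
$$\big(1+\tfrac12\sin x_1\sin x_2\big)\big(1+\tfrac12\sin x_2\sin x_3\big)\big(1+\theta\varepsilon[\sin x_1\sin\ell x_3+\sin\ell x_1\sin x_3]\big)$$
with respect to $\nu^{\otimes3}$. This density is bounded above and below by positive constants.

Let $\mathbf X^\theta$ be the sum of a compound Poisson process with Lévy measure $\lambda_\theta$ and an independent process $(\mathbf Z_1,0,\mathbf Z_3)$. Here $\mathbf Z_1$ and $\mathbf Z_3$ are independent Lévy processes with exponent $-|u|^\beta$. We call the jumps of the compound Poisson part *common jumps*.

Any two coordinates identify the common jumps, as does coordinate 2 alone. Let $S=\{1,2,3\}\setminus\{i\}$. By Lemma 2.2, $P_S\xi(ue_i)=(0,g)$, where $g$ is the conditional mean of $e^{\mathrm iux_i}-1$ under $\lambda_\theta$ on the common jumps and is zero on all other jumps. For $\theta=0$ and $i=1$, this is a function of $x_2$ alone. So $\mathbf X^0$ is a graphical model on the path $1-2-3$.

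*Edge strengths.* Put $\mu=\int\sin^2x\,\nu(\mathrm dx)$ and $\mu_\ell=\int\sin x\sin\ell x\,\nu(\mathrm dx)$. Let
$$a_j=\tfrac12\sin x_j,\qquad t=\theta\varepsilon(\mu\sin\ell x_3+\mu_\ell\sin x_3).$$
Since $\nu$ is symmetric, the conditional means under $\lambda_\theta$ are
$$\mathbb E[\sin x_1\mid x_2,x_3]=\frac{\mu a_2+t}{1+a_2t},\qquad\mathbb E[\sin x_2\mid x_1,x_3]=\frac{\mu(a_1+a_3)}{1+\mu a_1a_3}.$$
Node 3 is symmetric to node 1. For large $\ell$, the partial derivatives of the first expression in $a_2$ and $t$, and of the second in $a_1$ and $a_3$, are at least $c$. The variance of $a_j$ under $\nu$ is at least $c$. By the Riemann–Lebesgue lemma, that of $t$ is at least $c\theta\varepsilon^2$.

The term $q=1$ of (5) gives
$$\omega_{ij}\ge c\,\|P_S\xi(e_i)-P_{S\setminus\{j\}}\xi(e_i)\|^2.$$
Take imaginary parts on the common jumps. The right side is then at least a constant times the squared $L^2(\nu^{\otimes3})$-distance of the corresponding conditional mean from the functions that do not involve $x_j$.

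Hence $\omega_{ij}\ge c$ for both orientations of the edges $(1,2)$ and $(2,3)$, and $\omega_{13},\omega_{31}\ge c\theta\varepsilon^2$. So $\mathbf X^0$ has the path as its graph and $\mathbf X^1$ has the triangle. Condition [B3] holds for $\ell=\lfloor(C\kappa)^{-1/s}\rfloor$.

*Smoothness.* As a function of $x_{N(i)}$, the conditional mean $g$ is $2\pi$-periodic. It is a ratio of polynomials in $\sin x_j$ and $\varepsilon\sin\ell x_j$. Their coefficients are bounded uniformly in $u$ and $\ell$, and the denominator is bounded below. The Hölder norm of $g$ of order $s$ is therefore at most $C$. By Jackson's theorem, there is a trigonometric polynomial $\tilde g$ of degree at most $m/2$ in each variable with $|g-\tilde g|\le Cm^{-s}$.

For $m\ge2M$, put $a=\lfloor m/(2M)\rfloor$ and
$$\chi(x)=\Big(\frac{\sin(ax/2)}{a\sin(x/2)}\Big)^{2M},\qquad Q=\tilde g\prod_{j\in N(i)}(1-\chi(x_j)).$$
The function $Q$ is a trigonometric polynomial of degree at most $m$. It vanishes to second order whenever one of its arguments is zero. If $c$ denotes its Fourier coefficients, then $\sum_wc_w\xi(w)=(0,Q)$, and $Q$ vanishes on all jumps other than the common ones.

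We have $0\le\chi\le1$ and $\chi(x)^2\sin^{2M}x\le(2/a)^{2M}$, so $\|\chi\|_{L^2(\nu)}\le Cm^{-s}$. Also $|c|_2\le\sup|Q|\le C$. This proves [B2] for large $L$. For $m<2M$ one can take $c=0$.

*Distance between increments.* Let $\phi$ be the standard normal density. A direct calculation shows that the convolution of $\phi(x)e^{\mathrm iwx}$ with $N(0,\sigma^2)$ has $L^1$-norm
$$\exp\Big(-\frac{w^2\sigma^2}{2(1+\sigma^2)}\Big)\le e^{-w^2\sigma^2/4}+e^{-w^2/4}.$$
The law of $Z_1(\Delta)$ is a mixture of centered normal laws with $\mathbb Ee^{-w^2\sigma^2/2}=e^{-\Delta|w|^\beta}$. For $|w|\ge1$, convolution with this law therefore leaves an $L^1$-norm of at most $2e^{-\Delta|w|^\beta/4}$.

The Lebesgue density of $\lambda_1-\lambda_0$ is $\varepsilon$ times a combination of functions $\prod_j\phi(x_j)e^{\mathrm iw_jx_j}$. The number of terms and their coefficients are bounded, and each term has $|w_1|\vee|w_3|\ge\ell/2$. Let $\pi$ be the law of $(Z_1(\Delta),0,Z_3(\Delta))$. Then, in total variation norm,
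$$\|\pi*(\lambda_1-\lambda_0)\|\le C\varepsilon e^{-c\Delta\ell^\beta}.$$
This also bounds the difference between the total masses of $\lambda_0$ and $\lambda_1$.

Now interpolate linearly between $\lambda_0$ and $\lambda_1$. The derivative of the law of the increment is a probability measure convolved with
$$\Delta\,\pi*\big(\lambda_1-\lambda_0-(\lambda_1-\lambda_0)(\mathbb R^3)\,\delta_0\big).$$
So the total variation distance $\tau_0$ between the laws of $X^0(\Delta)$ and $X^1(\Delta)$ satisfies, for small $\kappa$,
$$\tau_0\le C\Delta\,\kappa\,e^{-c\Delta\kappa^{-\beta/s}}\le1/2. \tag{16}$$

*Many blocks.* Take $J=\lfloor d/3\rfloor\ge2$ independent blocks $\mathbf X^{\theta_1},\dots,\mathbf X^{\theta_J}$, and set any remaining coordinates to zero. Condition [B1] holds for large $L$. So these $2^J$ processes lie in $\mathcal C_d(\kappa)$, and their graphs are distinct.

For one block, the minimum of the two $n$-sample densities has integral at least $(1-\tau_0)^n\ge e^{-2n\tau_0}$. Under the uniform prior on $(\theta_1,\dots,\theta_J)$, every estimator is therefore correct with probability at most
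$$\big(1-\tfrac12e^{-2n\tau_0}\big)^J\le\exp\big(-\tfrac12Je^{-2n\tau_0}\big).$$
For this to reach $3/4$ we need $2n\tau_0\ge\log J$. Together with (16) and $T=n\Delta$, this gives the lower bound. ∎

### A.8. Proof of Lemma 5.2

Write $P_S\xi(ue_i)=(b,g_u)$, where $b\in\mathbb C^S$ and $|b|\le C|u|$. For small $\varepsilon$, choose a smooth cutoff $\chi_\varepsilon$ with values in $[0,1]$ that is supported in $D_\varepsilon$, equals one on $D_{2\varepsilon}$ and has $C^2$-norm $O(\varepsilon^{-2})$. Let $\chi$ be a smooth function supported in the unit cube and equal to one near the origin. Put
$$g(x)=\chi_\varepsilon(x)g_u(x)+\chi(x/\varepsilon)\,b^\top x.$$
The first assumption and Jensen's inequality give
$$\|(b,g_u)-(\nabla g(0),g)\|\le C(1+|u|)\,\varepsilon^{a/2}.$$
The second assumption gives $\|g\|_{C^2}\le C(1+|u|)^C\varepsilon^{-2-1/a}$.

For $m\ge1/\varepsilon$, periodize $g$ with period $2\pi m$ in each variable. Since $\Lambda_S(|x|>m)\le Cm^{-a}$, this changes $(\nabla g(0),g)$ by at most $C\|g\|_{C^2}m^{-a/2}$ in $\mathcal H$.

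Next convolve with $m^{|S|}\vartheta(m\,\cdot)$, where $\vartheta$ is a Schwartz function with integral one and Fourier support in the unit cube, and subtract the value at the origin. The error is at most $C\|g\|_{C^2}/m$ in $C^1$. It vanishes at the origin, so the same bound holds in $\mathcal H$.

The result has the form $\sum_{w\in W_m(S)}c_w\xi(w)$, and $|c|_2\le C\|g\|_{C^2}$ by Parseval's identity. Taking $\varepsilon=m^{-c}$ with $c>0$ small proves [B2] for large $m$. The remaining values of $m$ are covered by enlarging $L$. ∎

### A.9. Proof of Theorem 6.1

Fix $u=u_qe_i$ and $S$. We compete against a countable list of predictors, as in universal prediction of stationary time series (Györfi and Lugosi, 2002).

*The estimator.* A *predictor* $g$ consists of finitely many rational frequencies $w\in\mathbb R^S$ and coefficients $c_w$. The coefficients are bounded Lipschitz functions of finitely many increments $X(t-v)-X(t-v')$ with rational $v,v'>0$. Choose a list $g_1,g_2,\dots$ such that every predictor is a bounded pointwise limit of listed ones with the same frequencies and lags.

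At time $t_l=l\Delta$, evaluate the coefficients with all times rounded down to the observation grid. Set them to zero if a negative time is needed. With these values $c_{w,l}$, put
$$h_l(y)=\Big|e^{\mathrm i\langle u,y\rangle}-1-\sum_wc_{w,l}\big(e^{\mathrm i\langle w,y\rangle}-1\big)\Big|^2,\qquad L_n(g)=\frac1T\sum_{l=0}^{n-1}h_l(Y_{l+1}).$$
There is a known constant $C_g\ge1$ that bounds the $C^3$-norms of all $h_l$. Let $J_n$ be the largest integer with $\sum_{j\le J_n}C_{g_j}\le(\Delta+1/T)^{-1/4}$. Then $J_n\to\infty$, and we define
$$\tilde r=\min_{j\le J_n}L_n(g_j).$$

*Discretization.* Below, $C$ may depend on the law of $\mathbf X$ but not on $g$. Let $\mathcal A_t$ be the generator of the tangent process at time $t$, and let $\|\cdot\|_t$ be the norm of its space $\mathcal H$. Since $h_l$ and its gradient vanish at zero,
$$\mathcal A_th_l(0)=\Big\|\xi(u)-\sum_wc_{w,l}\,\xi(w)\Big\|_t^2\ge r_t(u\mid S). \tag{17}$$
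Also $|\mathcal A_th_l(z)-\mathcal A_th_l(0)|\le CC_gB_t(1\wedge|z|)$.

By Itô's formula, $h_l(Y_{l+1})$ equals $\int_{t_l}^{t_{l+1}}\mathcal A_th_l(X(t)-X(t_l))\,\mathrm dt$ plus a martingale difference with second moment at most $CC_g^2\Delta$. The same formula, applied to $1-e^{-|z|_2^2}$, gives
$$\mathbb E\big[1\wedge|X(t)-X(t')|^2\big]\le C|t-t'|. \tag{18}$$
Put $I_n(g)=T^{-1}\sum_l\int_{t_l}^{t_{l+1}}\mathcal A_th_l(0)\,\mathrm dt$. The Cauchy–Schwarz inequality and $\mathbb EB_0^2<\infty$ yield
$$\mathbb E|L_n(g)-I_n(g)|\le CC_g\big(\Delta^{1/2}+T^{-1/2}\big).$$
By the choice of $J_n$, it follows that $\max_{j\le J_n}|L_n(g_j)-I_n(g_j)|\to0$ in $L^1$.

*Lower bound.* By (17), every $I_n(g)$ is at least $T^{-1}\int_0^Tr_t(u\mid S)\,\mathrm dt$. By the ergodic theorem, this tends to $\bar r(u\mid S)$.

*Upper bound.* Fix $g$. By (18), replacing the coefficients $c_{w,l}$ by their exact values at time $t$ changes $I_n(g)$ by $o(1)$ in $L^1$. The ergodic theorem then gives
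$$I_n(g)\to I(g):=\mathbb E\Big\|\xi(u)-\sum_wc_w\xi(w)\Big\|_0^2,$$
with the coefficients evaluated at time $0$. It remains to show that $\inf_jI(g_j)=\bar r(u\mid S)$.

Enumerate the finite combinations of the $\xi(w)$ with rational frequencies in $\mathbb R^S$ and complex rational coefficients. Select the first one whose squared distance from $\xi(u)$ in $\|\cdot\|_0$ is below $r_0(u\mid S)+\varepsilon$. This choice is a measurable function of the past.

Replace the selected combination by zero when its index exceeds a large constant. Since $\|\xi(u)\|_0^2\le CB_0$ is integrable, this costs at most $\varepsilon$ in expectation. We are left with finitely many frequencies and bounded measurable coefficients. These can be approximated, boundedly and in probability, by listed predictors. Dominated convergence gives $\inf_jI(g_j)\le\bar r(u\mid S)+2\varepsilon$.

Thus $\tilde r\to\bar r(u\mid S)$ in probability, and substitution in (5) gives a consistent estimator of $\bar R(i\mid S)$.

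For the tree, the proof in Section A.5 applies to $\bar R$. Equality there would make the tangent process almost surely a graphical model on a second tree. ∎
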